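\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\def\ve{\varepsilon}
\def\R{{\mathbb R}}
\def\bP{{\mathbf P}}
\def\bQ{{\mathbf Q}}
\def\Oe{\Omega_\varepsilon}
\def\cM{{\mathcal M}}
\def\cF{{\mathcal F}}
\def\cI{{\mathcal I}}
\def\cT{{\mathcal T}}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Boundary concentration sets]{A necessary and sufficient condition for boundary concentration on segments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Neumann problem
\[
\ve^2\Delta u-u+u^p=0,\quad u>0\ \mbox{ in }\Omega,\qquad \partial_\nu u=0\ \mbox{ on }\partial\Omega,
\]
as $\ve\to0$. Let $\Omega\subset\R^2$ and $p>1$. We prove that a segment of $\partial\Omega$ containing no piece of a line or circle is a concentration set if and only if the curvature attains its maximum over the segment at both end points. Necessity holds for all solutions, with no assumption on their energy or shape. For analytic boundaries without circular components we determine all concentration sets contained in $\partial\Omega$. In every dimension, and for every subcritical $p$, we construct solutions whose spikes fill any component of a sublevel set of the mean curvature.
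\end{abstract}
\maketitle

\section{Introduction and statement of main results}

\subsection{Introduction and main results}
This paper is about the subsets of the boundary on which solutions of
\begin{equation}\label{p}
\ve^2\Delta u-u+u^p=0,\quad u>0\ \mbox{ in }\Omega,\qquad \partial_\nu u=0\ \mbox{ on }\partial\Omega
\end{equation}
can concentrate. Here $\Omega\subset\R^N$ is a smooth bounded domain with outer normal $\nu$, and $p>1$ if $N=2$, while $1<p<\frac{N+2}{N-2}$ if $N\ge3$. We write $H$ for the mean curvature of $\partial\Omega$, positive for a ball. Solutions $u_\ve$, defined for all small $\ve$ or along a sequence, \emph{concentrate on} a nonempty compact set $K\subset\partial\Omega$ if $u_\ve\to0$ locally uniformly in $\overline\Omega\setminus K$ and
\[
\liminf_{\ve\to0}\ \sup_{\Omega\cap B_r(q)}u_\ve>0\qquad\mbox{for all }q\in K,\ r>0 .
\]

Problem \eqref{p} comes from models of chemotaxis and pattern formation \cite{lnt}. Ni and Takagi \cite{nt} showed that least energy solutions concentrate at maximum points of $H$. Any fixed number of spikes can cluster at a strict local minimum of $H$; see Gui, Wei and Winter \cite{gww} and Dancer and Yan \cite{dy}. Solutions with an unbounded number of interior spikes were found in \cite{lnw,awz}. There are also solutions concentrating on whole components of $\partial\Omega$ \cite{mm} and on closed minimal submanifolds of $\partial\Omega$ \cite{m,fm}.

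Boundary concentration sets with end points were discovered by Ao, Chan and Wei \cite{acw}, motivated by work of Butscher and Mazzeo \cite{bm} on constant mean curvature surfaces. Let $N=2$. A \emph{segment} is a closed proper subarc $\gamma=\gamma([0,b])$, $b>0$, of a component of $\partial\Omega$, parametrized by arc length. They constructed solutions concentrating on $\gamma$ when
\begin{equation}\label{old}
p>2,\qquad H''>0\ \mbox{ on }\gamma,\qquad H(\gamma(0))=H(\gamma(b)).
\end{equation}
This leaves the following question.

\medskip
\emph{Exactly which segments are concentration sets for \eqref{p}?}
\medskip

The answer is given by the condition
\begin{equation}\tag{H}\label{H}
H(\gamma(0))=H(\gamma(b))=\max_\gamma H .
\end{equation}

\begin{theorem}\label{t1}
Let $N=2$, $p>1$, and let $\gamma$ be a segment.

{\rm(i)} If some sequence of solutions of \eqref{p} concentrates on $\gamma$, then \eqref{H} holds.

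{\rm(ii)} If \eqref{H} holds and $\gamma$ has no subsegment on which $H\equiv\max_\gamma H$, then there are solutions, defined for all small $\ve$, that concentrate on $\gamma$.

In particular, if $\gamma$ contains no piece of a line or circle, then \eqref{H} is necessary and sufficient.
\end{theorem}

Part (ii) removes the restrictions $p>2$ and $H''>0$ from \eqref{old}. Part (i) assumes nothing about the energy, Morse index or profile of the solutions. We know of no earlier result in that direction.

\begin{remark}\label{r1}
The proviso in (ii) cannot be dropped. A segment in the interior of a straight part of $\partial\Omega$ satisfies \eqref{H}, but is not a concentration set (Remark \ref{flat}). On the other hand, a straight segment beyond whose ends $H$ increases strictly is a limit of segments as in (ii), so it is a concentration set by a diagonal argument. Thus in the excluded case the answer is not determined by $H|_\gamma$. We do not give a criterion for that case.
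\end{remark}

Under a mild nondegeneracy assumption we can list all boundary concentration sets.

\begin{theorem}\label{t2}
Let $N=2$, $p>1$, and assume that every zero of $H'$ has finite order. (This holds if $H$ is a Morse function, or if $\partial\Omega$ is analytic and has no circular component.) A nonempty compact set $K\subset\partial\Omega$ is the concentration set of a sequence of solutions if and only if each connected component of $K$ is
\begin{itemize}
\item[(a)] a local maximum or minimum point of $H$, or
\item[(b)] a segment satisfying \eqref{H}, or
\item[(c)] a component of $\partial\Omega$.
\end{itemize}
In that case such solutions exist for all small $\ve$.
\end{theorem}

\subsection{Description of the solutions}
Let $w$ be the positive radial decaying solution of $\Delta w-w+w^p=0$ in $\R^N$. Our solutions have the form
\begin{equation}\label{form}
u_\ve(x)=\sum_{i=1}^{k}w\Big(\frac{x-q_i}{\ve}\Big)+o(1),\qquad \min_{i\ne j}|q_i-q_j|\ge(1-o(1))\,\ve|\ln\ve|,
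\end{equation}
where $k$ and the points $q_i\in\partial\Omega$ depend on $\ve$.

A \emph{well} is a connected component of $\{q\in\partial\Omega:H(q)<c\}$ for some $c\in\R$. Let $\varrho_m$ be the largest asymptotic number of points per unit volume in a subset of $\R^m$ with mutual distances at least $1$. In particular $\varrho_1=1$.

\begin{theorem}\label{t3}
Let $N\ge2$ and let $D$ be any nonempty union of wells. For all small $\ve$ there are solutions concentrating on $\overline D$. They satisfy \eqref{form} uniformly in $\Omega$, with $q_i\in D$, and
\[
(\ve|\ln\ve|)^{N-1}\sum_i\delta_{q_i}\rightharpoonup\varrho_{N-1}\,{\mathcal H}^{N-1}|_D .
\]
\end{theorem}

In the plane, the form \eqref{form} is forced.

\begin{theorem}\label{t4}
Let $N=2$ and let a sequence of solutions concentrate on $K\subset\partial\Omega$. Let $\Gamma$ be a component of $\partial\Omega$ with $\emptyset\ne K\cap\Gamma\ne\Gamma$. Then \eqref{form} holds uniformly near $\Gamma$, with $q_i\in\Gamma$. Each component of $K\cap\Gamma$ is a critical point of $H$ or a segment $\gamma$ satisfying \eqref{H}. On compact subsets of $\gamma\cap\{H<\max_\gamma H\}$, consecutive points $q_i$ are at distance $(1+o(1))\ve|\ln\ve|$.
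\end{theorem}

Theorem \ref{t1}(i) is contained in Theorem \ref{t4}. Theorem \ref{t1}(ii) is Theorem \ref{t3} with $D=\gamma\cap\{H<\max_\gamma H\}$.

\begin{remark}
The assumption $K\cap\Gamma\ne\Gamma$ is essential. The boundary layers of \cite{mm}, and the layers of \cite{amn} at distance of order $\ve|\ln\ve|$ from the boundary, are not sums of spikes. So a proof of Theorem \ref{t4} has to use the ends of $K$.
\end{remark}

\subsection{Sketch of the proofs}
In \cite{acw} the spikes are located by solving a nonlinear system, treated as a discretized ODE. For Theorem \ref{t3} we maximize a reduced energy instead, as in \cite{gww,lnw}, but over both the positions and the number of spikes. The only estimate needed is the cost of adding one spike, up to $o(\ve)$. The idea of comparing $k$ and $k+1$ spikes, so that errors do not accumulate, is taken from Ao, Wei and Zeng \cite{awz}. They also suggested a link with sphere packings, for interior spikes.

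For Theorem \ref{t4} we study the force transmitted across a normal to $\Gamma$. This is a curved version of the Hamiltonian of \cite{g,gmx}. Starting from one end of $K$, we look for the first place where $u_\ve$ is neither small nor close to a boundary spike. A local moving plane argument shows that this place is within $O(\ve)$ of $\Gamma$. Up to there the force is $O(\ve)$, so the earlier spikes are far apart. The blow-up limit then decays outside a cone and must be a single spike, a contradiction. Afterwards we derive a version of the system of \cite{acw} and pass to the limit in it. Entire solutions decaying in one direction have recently been classified for $p=3$ \cite{wy}; our argument needs no such classification.

Section \ref{s2} collects preliminaries. Sections \ref{s3}--\ref{s5} prove Theorem \ref{t3}. Section \ref{s6} derives the nonlinear system for arbitrary solutions, and Section \ref{s7} proves Theorems \ref{t4} and \ref{t2}. The linear estimate is proved in the appendix.

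\section{Technical analysis}\label{s2}

From now on we work in $\Oe=\ve^{-1}\Omega$, where the problem reads
\begin{equation}\label{eq}
\Delta u-u+u^p=0,\quad u>0\ \mbox{ in }\Oe,\qquad\partial_\nu u=0\ \mbox{ on }\partial\Oe .
\end{equation}
Throughout, $\ve$ is small. The positive constants $c,C$ and all error terms are uniform in the number and positions of the spikes. Put
\[
L=|\ln\ve|,\qquad F(u)=\frac{u^2}2-\frac{u_+^{p+1}}{p+1},\qquad J(u)=\int_{\Oe}\frac12|\nabla u|^2+F(u),
\]
and define $\tau\in(0,1)$ by $p\tau^{p-1}=\frac12$. We use two known facts.

\begin{itemize}
\item Solutions of \eqref{eq} are bounded independently of $\ve$ \cite{lnt}. By elliptic estimates they are bounded in $C^{2,\vartheta}$ for some $\vartheta>0$.
\item Every positive solution in $\R^N$ that tends to $0$ at infinity is a translate of $w$. Moreover $w(0)>1$, $w'<0$, and $w$ and $|w'|$ are comparable to $r^{-(N-1)/2}e^{-r}$ for $r\ge1$. The kernel of $\Delta-1+pw^{p-1}$ in $H^1(\R^N)$ is spanned by the $\partial_jw$. See \cite{gnn,k,nt}.
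\end{itemize}

The function $W=\frac12w'^2-F(w)$ satisfies
\begin{equation}\label{W}
W'=-\frac{N-1}rw'^2,\qquad W>0,\qquad\int_0^\infty r^NW=\frac{N-1}{N+1}\int_0^\infty r^Nw'^2 .
\end{equation}
For $Q\in\partial\Oe$ let $w_Q=w(\cdot-Q)$. Near $Q$ the boundary is a graph $y_N=\frac\ve2\sum\kappa_jy_j^2+O(\ve^2|y'|^3)$ over its tangent plane, where the $\kappa_j$ are the principal curvatures. Integrating the energy density between the plane and the graph gives the classical expansion
\begin{equation}\label{one}
J(w_Q)=I_0-\gamma_0\ve H(\ve Q)+O(\ve^2).
\end{equation}
Here $I_0$ is the energy of $w$ in a half-space and, by \eqref{W},
\[
\gamma_0=\frac12\int_{\R^{N-1}}|y|^2(w'^2-W)\,dy=\frac1{N+1}\int_{\R^{N-1}}|y|^2w'^2\,dy>0 .
\]
Since $|(x-Q)\cdot\nu(x)|\le C\ve|x-Q|^2$ on $\partial\Oe$, we also have
\begin{equation}\label{dn}
|\partial_\nu w_Q|\le C\ve|x-Q|e^{-|x-Q|}.
\end{equation}

Let $Y_m$ be the radial solution of $\Delta Y=m^2Y$ with $Y(0)=1$. It grows like $e^{(m+o(1))r}$.

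\begin{lemma}\label{decay}
Let $\|u\|_{C^2(\overline\Omega_\ve)}\le C_0$ and $\partial_\nu u=0$. Suppose that $\Delta u-u+u_+^p=0$ and $|u|\le\tau$ outside a closed set $S$. Then for every $\mu\in(0,1)$ and small $\ve$,
\[
|u|+|\nabla u|+|\nabla^2u|\le C_\mu e^{-\mu\dist(x,S)} .
\]
The same holds in $\R^N$.
\end{lemma}

\begin{proof}
Given $0<\mu'<m\le1$, choose $R$ with $Y_m(R)>e^{\mu'R}$. If $\Delta u=Vu$ in $B_R(x)\cap\Oe$ with $m^2\le V\le1$, then for small $\ve$
\[
|u(x)|\le e^{-\mu'R}\sup_{B_R(x)\cap\Oe}|u| .
\]
Otherwise we normalize, let $\ve\to0$, and reflect evenly across the limiting flat boundary if there is one. Comparison with $Y_m/Y_m(R)$ then gives a contradiction.

Iterating with $m^2=\frac12$ shows that $u$ is uniformly small far from $S$. There $m$ can be taken close to $1$, and we iterate again. Schauder estimates give the bounds on the derivatives.
\end{proof}

For a solution of \eqref{eq} we always take
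\[
S=\{u\ge\tau\}.
\]
By the lemma, concentration on $K$ means exactly that $\ve S\to K$ in the Hausdorff distance. The next lemma follows from standard arguments.

\begin{lemma}\label{liou}
Let $u$ be a bounded positive solution of $\Delta u-u+u^p=0$ in $\R^2$.

{\rm(a)} If $\partial_1u\ge0$, then $\partial_1u\equiv0$.

{\rm(b)} If $\{u>\tau\}\subset\{x_1\ge|x_2|-C\}$, then $u$ is a translate of $w$.
\end{lemma}

\begin{proof}
(a) Otherwise $\partial_1u$ is a positive solution of the linearized equation. Hence $\int pu^{p-1}\zeta^2\le\int|\nabla\zeta|^2+\zeta^2$ for compactly supported $\zeta$. Taking $\zeta=u\xi$ gives $(p-1)\int u^{p+1}\xi^2\le\int u^2|\nabla\xi|^2$. Logarithmic cut-offs $\xi$ yield $u\equiv0$.

(b) Let $v_\lambda(x)=u(2\lambda-x_1,x_2)-u(x)$ for $x_1\le\lambda$. By Lemma \ref{decay}, $u\to0$ at infinity in this half-plane. So a negative infimum of $v_\lambda$ is attained, and the equation shows that $u>\tau$ at the minimum point. Such points do not exist for $\lambda\le-C$, and they lie in a bounded set when $\lambda$ is bounded above.

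Let $\lambda_*$ be the supremum of those $\lambda$ such that $v_{\lambda'}\ge0$ for all $\lambda'\le\lambda$. It is finite by (a). A limit of negative minimum points as $\lambda\downarrow\lambda_*$ is a point where $v_{\lambda_*}$ and its gradient vanish. By the strong maximum principle and Hopf's lemma, $v_{\lambda_*}\equiv0$. Thus $u\to0$ at infinity in $\R^2$.
\end{proof}

\section{Liapunov--Schmidt reduction}\label{s3}

Fix $\theta<1$ such that $\alpha:=\theta\min\{1,p/2\}>\frac12$, and put $\ell=\theta L$. Let
\[
\Lambda_k=\{\bP=(P_1,\dots,P_k)\in(\partial\Oe)^k:\ |P_i-P_j|\ge\ell\mbox{ for }i\ne j\}.
\]
For $\bP\in\Lambda_k$ set $w_i=w_{P_i}$ and $U=\sum w_i$. Fix a smooth radial $\chi\ge0$ with compact support, equal to $1$ near $0$. Let $Z_i$ be the orthogonal projection of $\chi(\cdot-P_i)\nabla w_i$ on the tangent space $T_i=T_{P_i}\partial\Oe$.

\subsection{Linear projected problem}
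Given bounded functions $f,g$ and vectors $\beta_i\in T_i$, we look for a weak solution $\phi$ and vectors $c_i\in T_i$ such that
\begin{equation}\label{lin}
\begin{cases}
\Delta\phi-\phi+pU^{p-1}\phi=f+\sum_ic_i\cdot Z_i&\mbox{in }\Oe,\\
\partial_\nu\phi=g&\mbox{on }\partial\Oe,\\
\int_{\Oe}\phi Z_i=\beta_i,&i=1,\dots,k.
\end{cases}
\end{equation}
Let $\omega\equiv1$, or $\omega=e^{-|x-Q|/2}$ for some point $Q$. Write $\|\phi\|_\omega=\sup|\phi|/\omega$.

\begin{proposition}\label{plin}
For small $\ve$, problem \eqref{lin} has a unique solution, and
\[
\|\phi\|_\omega+\max_i\frac{|c_i|}{\omega(P_i)}\le C\Big(\|f\|_\omega+\|g\|_\omega+\max_i\frac{|\beta_i|}{\omega(P_i)}\Big),
\]
with $C$ independent of $\ve$, $k$, $\bP$ and $Q$.
\end{proposition}

The proof is in the appendix.

\subsection{The nonlinear projected problem}

\begin{proposition}\label{pnon}
For $\bP\in\Lambda_k$ there are unique $u_\bP=U+\phi$ and $c_i\in T_i$ with $\|\phi\|_\infty+\max|c_i|\le C\ve^\alpha$ such that
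\begin{equation}\label{non}
\Delta u_\bP-u_\bP+(u_\bP)_+^p=\sum_ic_i\cdot Z_i,\qquad\partial_\nu u_\bP=0,\qquad\int_{\Oe}\phi Z_i=0 .
\end{equation}
The function $\cM(\bP)=J(u_\bP)$ is $C^1$, and for a constant $a_0>0$,
\begin{equation}\label{grad}
\nabla_{P_i}\cM=a_0c_i+o(|c_i|)+O\Big(\sum_{j\ne i}|c_j|e^{-|P_i-P_j|}\Big).
\end{equation}
If $k\ge1$ and $\nabla\cM(\bP)=0$, then $u_\bP$ solves \eqref{eq}.
\end{proposition}

\begin{proof}
Let $E=U^p-\sum w_i^p\ge0$. Given $x$, let $P_i$ be the nearest point of $\bP$ and $r=|x-P_i|$. We count the other points in shells of width $\ell$. If $r\ge\ell/2$, this gives $E\le U^p\le Ce^{-p\ell/2}$. If $r\le\ell/2$, it gives $U-w_i\le Ce^{r-\ell}\le Ce^{-r}$, so $E\le Ce^{-(p-1)r}e^{r-\ell}$. Together with \eqref{dn},
\begin{equation}\label{E}
\|E\|_\infty\le C\ve^\alpha,\qquad\|\partial_\nu U\|_\infty\le C\ve .
\end{equation}
Problem \eqref{non} is \eqref{lin} with $g=-\partial_\nu U$, $\beta_i=0$ and
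\[
f=-E-\big[(U+\phi)_+^p-U^p-pU^{p-1}\phi\big].
\]
On the ball $\|\phi\|_\infty\le C\ve^\alpha$ the bracket has Lipschitz constant $o(1)$. So Proposition \ref{plin} with $\omega=1$ and the contraction principle give the solution. The linearization of \eqref{non} is a small perturbation of \eqref{lin}, so the solution is $C^1$ in $\bP$ by the implicit function theorem.

Move $P_i$ with unit velocity $\xi\in T_i$. Then
\[
\dot\cM=-\sum_jc_j\cdot\int_{\Oe}Z_j\,(\dot\phi-\xi\cdot\nabla w_i).
\]
Differentiating the constraints shows that $\int Z_j\dot\phi$ is $0$ for $j\ne i$ and $O(\ve^\alpha)$ for $j=i$. This gives \eqref{grad} with $a_0=\int_{\R^N_+}\chi(\partial_1w)^2$.

At a critical point, apply \eqref{grad} to the largest $|c_i|$. It follows that all $c_i$ vanish. Then $u_\bP>0$ by the maximum principle.
\end{proof}

\section{Further expansion of the energy}\label{s4}

We allow $k=0$, with $\cM(\emptyset)=0$.

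\begin{proposition}\label{pins}
Let $\bP\cup Q\in\Lambda_{k+1}$ and $d=\dist(Q,\bP)$. Then
\[
\cM(\bP\cup Q)-\cM(\bP)=I_0-\gamma_0\ve H(\ve Q)-\cI+o(\ve),
\]
where $c\,w(d)\le\cI\le C_\mu e^{-\mu d}$ for every $\mu\in(0,1)$.
\end{proposition}

\begin{proof}
\emph{Step 1: the energy of the sum.} Integration by parts gives
\[
J(U+w_Q)-J(U)=J(w_Q)+\int_{\partial\Oe}U\partial_\nu w_Q-\cI,
\]
where
\[
\cI=\int_{\Oe}\Big[\frac{(U+w_Q)^{p+1}-U^{p+1}-w_Q^{p+1}}{p+1}-Uw_Q^p\Big].
\]
The boundary term is $o(\ve)$ by \eqref{dn}, since $U$ is bounded and $U=o(1)$ in $B_{\ell/2}(Q)$. The integrand of $\cI$ equals $\int_0^U[(t+w_Q)^p-t^p-w_Q^p]\,dt$, so it lies between $0$ and $CUw_Q$. This gives the upper bound. Within distance $1$ of the point of $\bP$ nearest to $Q$, the integrand is at least $U^pw_Q-Cw_Q^p\ge c\,w(d)$. This gives the lower bound.

By \eqref{one}, it remains to show that $R(\bP)=\cM(\bP)-J(U)$ changes by $o(\ve)$ when $Q$ is added.

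\emph{Step 2: locality.} The difference $\psi=u_{\bP\cup Q}-u_\bP$ solves \eqref{lin} for the configuration $\bP$, with
\[
f=(pU^{p-1}-V)\psi+c_Q\cdot Z_Q,\qquad g=0,\qquad\beta_i=\int_{\Oe}w_QZ_i .
\]
Here $V$ is the difference quotient of $t_+^p$ between the two solutions, and $c_Q\cdot Z_Q$ is the term of \eqref{non} belonging to $Q$. We have $|V-pU^{p-1}|\le C(w_Q+\ve^\alpha)^{\min\{1,p-1\}}$. Given $\delta>0$, this is less than $\delta$ outside a ball of fixed radius about $Q$, and inside that ball $f$ is bounded. With $\omega=e^{-|x-Q|/2}$, Proposition \ref{plin} yields $\|\psi\|_\omega\le C\delta\|\psi\|_\omega+C_\delta$. Hence
\begin{equation}\label{loc}
|\phi_{\bP\cup Q}-\phi_\bP|=|\psi-w_Q|\le Ce^{-|x-Q|/2}.
\end{equation}

\emph{Step 3: the remainder.} By \eqref{non}, $J'(u_\bP)\phi=0$. The trapezoidal rule is exact for the quadratic part of $J$, so
\[
R(\bP)=-\frac12\int_{\Oe}E\phi+\frac12\int_{\partial\Oe}\phi\,\partial_\nu U+\int_{\Oe}\Theta(U,\phi),
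\]
where
\[
\Theta(U,\phi)=\frac{(U+\phi)_+^p+U^p}2\,\phi-\frac{(U+\phi)_+^{p+1}-U^{p+1}}{p+1}.
\]
On bounded sets $\Theta$ is Lipschitz and $|\Theta|\le C\phi^2$. Thus all three integrands are $O(\ve^{2\alpha})$, by \eqref{E}. By \eqref{loc}, each changes by $O(e^{-|x-Q|/2})$ when $Q$ is added. We use the first bound in $B_{6L}(Q)$ and the second outside, and obtain
\[
|R(\bP\cup Q)-R(\bP)|\le C\ve^{2\alpha}L^N=o(\ve).\qedhere
\]
\end{proof}

\section{The reduced problem}\label{s5}

\begin{proof}[Proof of Theorem \ref{t3}]
Let $D_0\subset D$ be compact and nonempty. Two wells are either disjoint or nested. So $D_0$ is covered by finitely many disjoint wells $D_j\subset D$, where $D_j$ is a component of $\{H<H_j\}$. For $\eta>0$ define
\[
V=H_j-H-2\eta\ \mbox{ on }D_j,\qquad X=\{V\ge-\eta\}.
\]
Then $X$ is a compact subset of $\bigcup D_j$, and $V=-\eta$ on its boundary. Fix $\eta$ so small that $V\ge\eta$ on $D_0$.

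Let $X_k=\{\bP\in\Lambda_k:\ve P_i\in X\mbox{ for all }i\}$, and on $X_k$ put
\[
\cF(\bP)=\cM(\bP)-\sum_{i=1}^k\big[I_0-\gamma_0\ve(H+V)(\ve P_i)\big].
\]
Since $H+V$ is locally constant, $\nabla\cF=\nabla\cM$. By Proposition \ref{pins},
\begin{equation}\label{ins}
\cF(\bP\cup Q)-\cF(\bP)=\gamma_0\ve V(\ve Q)-\cI+o(\ve).
\end{equation}
The sets $X_k$ are compact, and empty for large $k$. Let $\cF^*=\cF(\bP^*)$ be the maximum of $\cF$ over all $k\ge0$ and all $\bP\in X_k$. We claim that
\begin{equation}\label{near}
\begin{gathered}
\mbox{if }\bP\in X_k\mbox{ and }\cF(\bP)\ge\cF^*-\tfrac12\gamma_0\eta\ve,\mbox{ then }\bP\notin\partial X_k\\
\mbox{and }\dist(q,\ve\bP)\le2\ve L\mbox{ for all }q\in D_0 .
\end{gathered}
\end{equation}
Indeed, on $\partial X_k$ some $P_i$ has $V(\ve P_i)=-\eta$, or has a neighbour at distance $\ell$. In the second case $\cI\ge c\,w(\ell)\gg\ve$. In both cases removing $P_i$ raises $\cF$ by at least $(\gamma_0\eta-o(1))\ve$, which is impossible. If $q\in D_0$ and $\dist(q,\ve\bP)>2\ve L$, adding $q/\ve$ has the same effect. This proves \eqref{near}.

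Thus $\bP^*$ is a nonempty interior critical point, and $u_{\bP^*}$ solves \eqref{eq}. Put $q_i=\ve P_i^*$. Removing $P_i^*$ cannot raise $\cF$, so the corresponding interaction satisfies $\cI\le\gamma_0\ve V(q_i)+o(\ve)$. Hence
\[
V(q_i)\ge-o(1),\qquad|q_i-q_j|\ge(1-o(1))\ve L\quad(i\ne j).
\]

Consider any weak limit of $(\ve L)^{N-1}\sum\delta_{q_i}$. It is supported in $\{V\ge0\}$. The definition of $\varrho_{N-1}$, applied in small almost isometric coordinate cubes, shows that it has a density $\varrho\le\varrho_{N-1}$. Filling such cubes with nearly optimal packings gives, for each small $\delta>0$, configurations $\bP'$ with mutual distances at least $(1+\delta)L$ and
\[
(\ve L)^{N-1}\sum_iV(\ve P_i')\ge\varrho_{N-1}\int V_+-C\delta .
\]
Adding the points one at a time in \eqref{ins}, we find
\[
\sum_i\big(V(\ve P_i')+o(1)\big)=\frac{\cF(\bP')}{\gamma_0\ve}\le\frac{\cF^*}{\gamma_0\ve}\le\sum_i\big(V(q_i)+o(1)\big).
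\]
Both sums have $O((\ve L)^{1-N})$ terms. Therefore $\int V\varrho\ge\varrho_{N-1}\int V_+$, and so $\varrho=\varrho_{N-1}$ a.e.\ on $\{V>0\}\supset D_0$.

Finally, let $D_0$ run through an exhaustion of $D$, sufficiently slowly as $\ve\to0$. Then $\{q_i\}\to\overline D$ in the Hausdorff distance by \eqref{near}, and the theorem follows.
\end{proof}

\section{The nonlinear system for arbitrary solutions}\label{s6}

In this section $N=2$, and we consider a sequence of solutions as in Theorem \ref{t4}. Let $G$ be the decaying fundamental solution of $-\Delta+1$. Recall that $G'<0$, and that $G$, $-G'$ and $G''$ are all asymptotic to $(8\pi r)^{-1/2}e^{-r}$.

\subsection{A balancing formula}
Parametrize $\Gamma$ by arc length $\sigma\in[0,|\Gamma|]$, starting outside $K$, and write $H=H(\sigma)$. Near $\Gamma/\ve$ we use Fermi coordinates $(s,t)$, where $s=\sigma/\ve$ and $t$ is the distance to the boundary. The metric is $a^2ds^2+dt^2$ with $a=1-\ve H(\ve s)t$.

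For a $C^2$ function $v$ with compact support in this chart and $v_t(s,0)=0$, define
\[
\cT=\frac{v_t^2}2-\frac{v_s^2}{2a^2}+F(v),\qquad\Pi(s)=\int_0^\infty a\cT\,dt,\qquad A(s)=\int_0^\infty t\,\cT\,dt .
\]
Since $a\Delta_xv=(v_s/a)_s+(av_t)_t$, we have
\[
(a\cT)_s=a_s\cT+(av_sv_t)_t-av_s(\Delta_xv-v+v_+^p).
\]
Integration in $t$ gives the exact identity
\begin{equation}\label{bal0}
\Pi'(s)=-\ve^2H'(\ve s)A(s)-\int_0^\infty av_s(\Delta_xv-v+v_+^p)\,dt .
\end{equation}
For $v=w$ and $a=1$, \eqref{W} gives $\cT=w_t^2-W=-\partial_t(tW)$. So in that case $A$ is the function
\begin{equation}\label{A0}
A_0(s)=\int_0^\infty t\,W\big(\sqrt{s^2+t^2}\big)\,dt>0,\qquad\mbox{and}\quad\int_\R A_0=\gamma_0 .
\end{equation}

Now take $v=\zeta_1(\ve s)\zeta_2(\ve t)u$, with fixed cut-offs such that $\zeta_1=1$ near $K\cap\Gamma$ and $\zeta_2=1$ near $0$. Extend $v$ by zero, and evenly in $t$, to a function in $C^2_c(\R^2)$. Its support has diameter $O(1/\ve)$. By Lemma \ref{decay} the cut-off errors are exponentially small, so
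\begin{equation}\label{bal}
\Pi'=-\ve^2H'(\ve s)A+O(e^{-c/\ve}),\qquad\Pi(0)=\Pi(|\Gamma|/\ve)=0 .
\end{equation}
Let $\Sigma=\{v\ge\tau\}$. It consists of the part of $S$ near $\Gamma/\ve$ and its mirror image, and $\ve|t|=o(1)$ on it. Let $\rho$ be the distance to $\Sigma$ in the $(s,t)$-plane. The chart is almost isometric where $\ve t$ is small, so Lemma \ref{decay} gives, for every $\mu\in(0,1)$,
\begin{equation}\label{dv}
v+|\nabla v|+|\nabla^2v|\le Ce^{-\mu\rho}+Ce^{-c/\ve}.
\end{equation}
Here and in the next lemma the constants may depend on $\mu$. Define $r_0$ by $w(r_0)=\tau/2$.

\begin{lemma}\label{gap}
There is $d_0$ with the following property. Suppose that $d\ge d_0$, that $(m\pm d/2,0)\in\Sigma$, and that
\[
\Sigma\subset\{|s-m|\ge d/2+|t|-2r_0\}.
\]
Then for every $\mu\in(0,1)$,
\begin{equation}\label{gapest}
c\,d^{-1/2}e^{-d}-C\ve e^{-\mu d}-Ce^{-c/\ve}\le\Pi(m)\le Ce^{-\mu d}+Ce^{-c/\ve}.
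\end{equation}
In particular:

{\rm(a)} $\Pi(m)\ge-C\ve^{5/2}$;

{\rm(b)} if $\Pi(m)\le C\ve$, then $d\ge(1-o(1))L$;

{\rm(c)} if $\Pi(m)\ge\ve^{j+o(1)}$ with $j>0$ fixed, then $d\le(j+o(1))L$.
\end{lemma}

\begin{proof}
We translate so that $m=0$, and omit terms of size $O(e^{-c/\ve})$. For $0<\vartheta<\pi/4$, the function $\cos\vartheta\,(d/2-2r_0-|s|)+|t|\sin\vartheta$ is $1$-Lipschitz and nonpositive on $\Sigma$, so it is at most $\rho$. Take $\vartheta$ small and use \eqref{dv} with an exponent larger than $\mu$. For some $c>0$ we get
\[
(1+|t|)(v+|\nabla v|+|\nabla^2v|)\le Cg,\qquad g(s,t)=e^{-\mu(d/2-|s|)-c|t|}.
\]
This proves the upper bound.

Let $f=-v_{ss}-v_{tt}+v$. Then $v=G*f$, $|f|\le Cg$ and $|f-v^p|\le C\ve g$. Since $\partial_1G$ is odd,
\begin{align*}
\frac12\int_{\{s=0\}}(v_t^2-v_s^2+v^2)\,dt&=\int_{\{s<0\}}fv_s\\
&=\iint_{x_1<0<y_1}\partial_1G(x-y)f(x)f(y)\,dx\,dy .
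\end{align*}
The left side is $2\Pi(0)+O(\ve e^{-\mu d})+O(\int_{\{s=0\}}v^{p+1})$. The last term is $O(e^{-(1+c)d})$, by the bound on $v$ with a fixed exponent larger than $2/(p+1)$. On the right side, replacing $f$ by $v^p$ causes an error of at most
\[
C\ve\iint_{x_1<0<y_1}|\nabla G(x-y)|g(x)g(y)\le C\ve e^{-\mu d}\int_{\R^2}|\nabla G(z)||z|e^{\mu|z|}\,dz,
\]
and the last integral is finite. The kernel $\partial_1G(x-y)$ is positive for $x_1<y_1$. Also $v\ge\tau/2$ on discs of a fixed radius about $(\pm d/2,0)$. So the integral with $v^p$ is at least $c\,d^{-1/2}e^{-d}$, which absorbs $O(e^{-(1+c)d})$ for $d\ge d_0$. This proves \eqref{gapest}.

Parts (b) and (c) follow at once. For (a), take $\mu=3/4$. If $d\le2L$, the left side of \eqref{gapest} is positive. If $d\ge2L$, it is at least $-C\ve^{5/2}$.
\end{proof}

\subsection{Moving planes near the boundary}
The next lemma says that $S$ cannot have a strictly convex top far above the boundary. Nothing is assumed about $u$ below this top.

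\begin{lemma}\label{cap}
There is no sequence of solutions of \eqref{eq}, with $\ve\to0$, and of numbers $h\to\infty$, such that in suitable Cartesian coordinates
\begin{gather*}
\Oe\cap B_{50h}=\{x_2>\varphi(x_1)\}\cap B_{50h},\qquad\varphi(0)=-h,\qquad|\varphi'|\le10^{-3},\\
0\in S,\qquad S\cap B_{50h}\subset\{x_2\le-h^{-7/4}x_1^2\}.
\end{gather*}
\end{lemma}

\begin{proof}
\emph{Step 1: monotonicity above $S$.} Let $|x_1|\le22h$ and $|x_2-h|\le h/10$, and let $\xi$ be a unit vector with $|\xi-(0,1)|\le10^{-3}$. We claim that
\begin{equation}\label{mono}
-\partial_\xi u(x)\ge e^{-|x_1|-2h}.
\end{equation}
Put $d=\dist(x,S)$. Then $d\le|x|\le23h$. By Green's formula,
\[
u(x)=\int_{\Oe}G(x-y)u^p(y)\,dy+\int_{\partial\Oe}\kappa(x,y)u(y)\,d\sigma_y,
\]
where $\kappa=r^{-1}|G'(r)|\,(y-x)\cdot\nu(y)$ and $r=|x-y|$. We apply $\partial_\xi$ and split the integrals. The points with $r\ge24h$ contribute $O(h^2e^{-24h})$. All other points lie in $B_{47h}$.

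For boundary points with $r<24h$ we have $(y-x)\cdot\nu(y)\ge h$ and $(x-y)\cdot\xi\ge h$. So $\kappa>0$ and $\partial_\xi\ln\kappa\le-\frac1{24}+o(1)$. Their contribution is negative.

Interior points with $r<24h$ and $(x-y)\cdot\xi\le0$ have $y_2\ge h/2$. Hence $\dist(y,S)\ge\max\{h/2,\,d-r\}$. Lemma \ref{decay} with $p\mu>1$ gives $u^p(y)\le Ce^{-ch}e^{r-d}$. These points contribute at most $Ch^2e^{-ch}e^{-d}$.

At the remaining interior points the integrand is negative. Near the point of $S$ closest to $x$ we have $u\ge\tau/2$ and $(x-y)\cdot\xi\ge h/2$ on a set of fixed area. This set contributes at most $-ch^{-1/2}e^{-d}$, which dominates the two error terms. Since $d\le|x_1|+1.1h$, \eqref{mono} follows.

\emph{Step 2: reflection.} For $|\lambda|\le h^{1/4}$ let
\[
R_\lambda=\{|x_1|<22h,\ \varphi(x_1)<x_2<\lambda\},\qquad x^\lambda=(x_1,2\lambda-x_2).
\]
Put $v_\lambda(x)=u(x)-u(x^\lambda)$ and $y=\lambda-x_2\in[0,1.1h]$. On the top of $R_\lambda$ we have $v_\lambda=0$. On its sides $|v_\lambda|\le2\|\nabla u\|_\infty y$. On its bottom, the Neumann condition and \eqref{mono}, applied at $x^\lambda$ with $\xi=(\nu_1,-\nu_2)$, give
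\begin{equation}\label{bot}
\partial_\nu v_\lambda\ge e^{-|x_1|-2h}.
\end{equation}
Let $m(\lambda)$ be the infimum of $v_\lambda/y$ over $R_\lambda\cap\{|x_1|\le h\}$. It is continuous in $\lambda$, because $v_\lambda/y$ is an average of $-2\partial_2u$. We claim that
\begin{equation}\label{cont}
\lambda>0\ \mbox{ or }\ m(\lambda)\ge0\quad\Longrightarrow\quad m(\lambda)\ge\tfrac12e^{-10h}.
\end{equation}

Under either hypothesis, a point with $v_\lambda(x)<0$ has $\lambda>0$ or $|x_1|>h$. In both cases $x^\lambda\notin S$, so $u(x)<u(x^\lambda)<\tau$ and $\Delta v_\lambda\le v_\lambda/2$. Where $v_\lambda\ge0$ we have $\Delta v_\lambda\le v_\lambda$. Thus
\[
\Delta v_\lambda\le\max\{v_\lambda,v_\lambda/2\}\quad\mbox{in }R_\lambda .
\]
Let $C_1=8\|\nabla u\|_\infty+4$ and $\psi=\psi_1-\psi_2$, where
\[
\psi_1=e^{-10h}\sinh y,\qquad\psi_2=C_1e^{-11h}\sinh\frac y2\,\cosh\frac{x_1}2 .
\]
Then $\Delta\psi=\psi_1-\psi_2/2\ge\max\{\psi,\psi/2\}$. So $\psi-v_\lambda$ has no positive interior maximum. It vanishes on the top. It is nonpositive on the sides, where $\psi_1\le y$ and $\psi_2\ge C_1y/4$.

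On the bottom, $\partial_\nu\psi_1<e^{-8h}$ and $\partial_\nu\psi_2\ge\psi_2/4$. If $|x_1|\le6h$, then $\partial_\nu v_\lambda\ge e^{-8h}$ by \eqref{bot}. If $|x_1|\ge6h$, then $\partial_\nu\psi_2\ge e^{-8h}$ and $\partial_\nu v_\lambda>0$. Hence $\partial_\nu(\psi-v_\lambda)<0$ on the whole bottom.

It follows that $v_\lambda\ge\psi$ in $R_\lambda$. For $|x_1|\le h$ we have $\psi\ge(e^{-10h}-C_1e^{-10.5h})\sinh y$. This proves \eqref{cont}.

\emph{Step 3: conclusion.} By \eqref{cont} and continuity, $m(\lambda)>0$ for all $|\lambda|\le h^{1/4}$. So $\partial_2u<0$ for $|x_1|\le h$, $|x_2|\le h^{1/4}$. A subsequence converges to a bounded entire solution with $\partial_2u\le0$ and $u(0)\ge\tau$. By Lemma \ref{decay} it tends to $0$ as $x_2\to+\infty$. This contradicts Lemma \ref{liou}(a).
\end{proof}

\subsection{Decomposition into spikes}

\begin{proposition}\label{chain}
There are numbers $s_1<\dots<s_k$, depending on $\ve$, such that $s_{i+1}-s_i\to\infty$ and $v(s_i+\cdot,\cdot)\to w$ in $C^1_{\rm loc}(\R^2)$, both uniformly in $i$, and
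\[
\Sigma\subset\bigcup_iB_{r_0}((s_i,0)).
\]
\end{proposition}

\begin{proof}
Fix $\eta>0$ with $\eta<\min\{\tau/2,1-\tau\}$ and $1/\eta>d_0+2r_0$. Call $\bar s\in\R$ a \emph{centre} if $|v-w(\cdot-(\bar s,0))|<\eta$ on the closed disc of radius $1/\eta$ about $(\bar s,0)$. Then $(\bar s,0)\in\Sigma$, and all points of $\Sigma$ in this disc lie in the open disc $B_{r_0}((\bar s,0))$. Call a point of $\Sigma$ \emph{good} if it lies in $B_{r_0}((\bar s,0))$ for some centre $\bar s$, and \emph{bad} otherwise. The bad points form a compact set, symmetric in $t$.

Let $s_1<\dots<s_k$ be a maximal family of centres with mutual distances greater than $1/\eta$. Every good point lies in some $B_{r_0}((s_i,0))$. It is enough to show that there are no bad points for small $\ve$. The proposition then follows by letting $\eta\to0$ slowly.

Suppose that bad points exist along a subsequence. Define
\[
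\Psi=\Phi(t)-s,\qquad\Phi(t)=Mt-\sqrt{1+t}+B\ve t^2,\qquad M=2000,
\]
where $B$ is a large constant. Let $z$ maximize $\Psi$ among bad points with $t\ge0$. After passing to a subsequence there are two cases.

\emph{Case 1: $t(z)\to\infty$.} We regard $s$, $t$ and $\Psi$ as functions of $x\in\Oe$. Recall that $\ve t(z)\to0$. So within distance $100t(z)$ of $z$, the pair $(\nabla s,\nabla t)$ differs by $o(1)$ from a constant orthonormal pair, and $|\nabla^2s|+|\nabla^2t|\le C\ve$.

Take Cartesian coordinates centred at $z$, with the $x_2$-axis along $\nabla\Psi(z)=M\nabla t-\nabla s+o(1)$. The boundary is then a graph $x_2=\varphi(x_1)$ with $|\varphi'|=1/M+o(1)$. Put $h=-\varphi(0)$, so that $t(z)\le h\le1.1\,t(z)$.

In $B_{50h}\cap\{x_2\ge-h/2\}$ we have $h/4\le t\le60h$, $0<\partial_2\Psi\le2M$, and
\[
\partial_{11}\Psi\ge\frac{\Phi''(t)}{2M^2}-CM\ve\ge ch^{-3/2},
\]
provided $B\ge CM^3$. Since $\partial_1\Psi(0)=0$, this gives $\Psi(x_1,0)\ge\Psi(z)+ch^{-3/2}x_1^2$. Hence $\Psi>\Psi(z)$ at every point of $B_{50h}$ with $x_2>-h^{-7/4}x_1^2$. Such a point is not bad, by the choice of $z$. It is not good, because $t\ge h/4$. So it is not in $S$. This contradicts Lemma \ref{cap}.

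\emph{Case 2: $t(z)$ is bounded.} Put $s_*=-\Psi(z)-1=s(z)+O(1)$. Since $\Phi(t)\ge t-1$, all bad points lie in the cone $\{s\ge s_*+|t|\}$. For $s\le s_*$ we therefore have $\rho\ge(|t|-r_0)/\sqrt2$, and $|A(s)|\le C$ by \eqref{dv}. Integrating \eqref{bal} from $0$ gives
\[
|\Pi(s)|\le C\ve\qquad\mbox{for }s\le s_* .
\]
If $s_{i+1}\le s_*$, then Lemma \ref{gap} applies between $s_i$ and $s_{i+1}$, and part (b) gives $s_{i+1}-s_i\ge(1-o(1))L$. So at most one of the $s_i\le s_*$ stays at bounded distance from $s_*$.

A subsequence of $v(s_*+\cdot,\cdot)$ thus converges to a bounded positive entire solution $v_\infty$ with $\{v_\infty>\tau\}\subset\{s\ge|t|-C\}$. By Lemma \ref{liou}(b) and evenness, $v_\infty=w(\cdot-(\bar s,0))$ for some $\bar s$. Then $s_*+\bar s$ is a centre for small $\ve$. Since $v(z)\ge\tau>w(r_0)$, the point $z$ lies in $B_{r_0}((s_*+\bar s,0))$. So $z$ is good, a contradiction.
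\end{proof}

Let $d_i=s_{i+1}-s_i$ and $m_i=\frac12(s_i+s_{i+1})$ for $1\le i<k$. Put $m_0=0$, $m_k=|\Gamma|/\ve$, and $\Pi_i=\Pi(m_i)$. By Proposition \ref{chain} and \eqref{dv}, uniformly in $i$,
\begin{equation}\label{cell}
\begin{gathered}
A(s_i+\cdot)\to A_0\ \mbox{ locally uniformly},\\
|A(s)|\le Ce^{-|s-s_i|}+Ce^{-c/\ve}\ \mbox{ on }[m_{i-1},m_i].
\end{gathered}
\end{equation}
Now \eqref{bal} and \eqref{A0} give the system
\begin{equation}\label{sys}
\Pi_i-\Pi_{i-1}=-\gamma_0\ve^2\big(H'(\ve s_i)+o(1)\big)\quad(1\le i\le k),\qquad\Pi_0=\Pi_k=0 .
\end{equation}
For $1\le i<k$, the numbers $\Pi_i$ and $d_i$ are related by Lemma \ref{gap}. As $k\le C/\ve$, we have $|\Pi_i|\le C\ve$, and so
\begin{equation}\label{sep}
d_i\ge(1-o(1))L .
\end{equation}
With Proposition \ref{chain} and Lemma \ref{decay}, this proves \eqref{form} near $\Gamma$.

\begin{remark}\label{flat}
Suppose that $H\equiv0$ near $K\cap\Gamma$. The chart is then an isometry there, so the term $C\ve e^{-\mu d}$ does not occur in \eqref{gapest}. Also $\Pi=O(e^{-c/\ve})$ by \eqref{bal}. Hence $d_i\ge c/\ve$, and $K\cap\Gamma$ is finite. This justifies Remark \ref{r1}.
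\end{remark}

\section{Solving the nonlinear system}\label{s7}

\begin{proof}[Proof of Theorem \ref{t4}]
We write $K$ for $K\cap\Gamma$, viewed as a subset of $(0,|\Gamma|)$. The sets $\{\ve s_i\}$ converge to $K$. By \eqref{sep}, along a subsequence
\[
\ve L\sum_i\delta_{\ve s_i}\rightharpoonup\varrho\,d\sigma,\qquad0\le\varrho\le1,\qquad\varrho=0\mbox{ outside }K .
\]
Summing \eqref{sys} gives, uniformly in $i$,
\begin{equation}\label{T}
\frac{L}{\gamma_0\ve}\,\Pi_i=T(\ve s_i)+o(1),\qquad T(\sigma):=-\int_0^\sigma H'\varrho .
\end{equation}

\emph{Step 1: $T\ge0$, and $T=0$ outside $K$.} On $K$ the inequality follows from Lemma \ref{gap}(a). Let $\sigma\notin K$. If no point of $K$ precedes $\sigma$, then $T(\sigma)=0$. Otherwise let $i$ be the last index with $\ve s_i<\sigma$. Then $T(\ve s_i)\to T(\sigma)$, and either $i=k$ or $d_i\ge c/\ve$. So $\Pi_i=O(e^{-c/\ve})$ and $T(\sigma)=0$.

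\emph{Step 2: $\varrho=1$ on $\{T>0\}$.} On a compact subset of $\{T>0\}\subset K$ we have $\Pi_i\ge c\ve/L$. By Lemma \ref{gap}(c) and \eqref{sep}, $d_i=(1+o(1))L$ there.

\emph{Step 3: points of $K$ where $H'\ne0$.} Let $\sigma_0\in K$ and $H'(\sigma_0)<0$. Choose $\delta>0$ such that $H'\le-c$ within distance $\delta$ of $\sigma_0$. For every $\ve s_i$ in this interval, \eqref{sys} and Lemma \ref{gap}(a) give $\Pi_i\ge c\ve^2$. Hence $i<k$, and $d_i\le3L$ by Lemma \ref{gap}(c). Starting from a point $\ve s_i\to\sigma_0$, we conclude that $\varrho\ge\frac13$ on $(\sigma_0,\sigma_0+\delta)$. So $T>0$ on this interval.

If $H'(\sigma_0)>0$, the same argument gives $\Pi_{i-1}\ge c\ve^2$, and $T>0$ on $(\sigma_0-\delta,\sigma_0)$. In particular, a component of $K$ that is a single point is a critical point of $H$.

\emph{Step 4: conclusion.} By Step 3, a point of $K$ with $T=0$ and $H'\ne0$ is an end point of a component of $\{T>0\}$. There are only countably many such points. With Step 2, this gives $T'=-H'$ a.e.\ on $K$.

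Let $[\sigma_1,\sigma_2]$ be a component of $K$. Its end points are limits of points outside $K$, so $T(\sigma_1)=T(\sigma_2)=0$. Therefore
\[
0\le T(\sigma)=H(\sigma_1)-H(\sigma)\quad\mbox{on }[\sigma_1,\sigma_2],\qquad H(\sigma_2)=H(\sigma_1).
\]
This is \eqref{H}. The formula for $T$ does not depend on the subsequence, so Step 2 gives the assertion about the spacing.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
A set of type (a), (b) or (c) contains a critical point of $H$, and $H$ has finitely many critical points. In view of Theorem \ref{t4}, $K$ has finitely many components in both directions of the proof.

\emph{Necessity.} By Theorem \ref{t4}, we only have to exclude an isolated point $\sigma_0$ of $K$ at which $H'$ has a zero of even order $2n$. (Single spikes at degenerate critical points are studied in \cite{gn}.) Reversing the orientation if necessary, assume that $H'(\sigma)\sim\kappa(\sigma-\sigma_0)^{2n}$ with $\kappa>0$.

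Consider any indices $i$ with $\ve s_i\to\sigma_0$, and put $\lambda_i=|\ve s_i-\sigma_0|+\ve$. The functions $\lambda_i^{-2n}H'(\ve s_i+\ve y)$ are bounded by $C(1+|y|)^{2n}$. Along subsequences they converge to $\kappa(\xi_0+\xi_1y)^{2n}$, with $|\xi_0|+|\xi_1|=1$. Since $A_0>0$, \eqref{bal} and \eqref{cell} give
\[
\Pi_i-\Pi_{i-1}\le-c\,\ve^2\lambda_i^{2n}\le-c\,\ve^{2+2n},
\]
uniformly over the spikes near $\sigma_0$. But $\Pi_i=O(e^{-c/\ve})$ on both sides of this group of spikes, as in Step 1 above. Summing over the group gives a contradiction.

\emph{Sufficiency.} Let $\bar q_1,\dots,\bar q_r$ be the components of $K$ that are local maximum points. A component of type (b) or (c) is the closure of a union of wells, and a local minimum point is a limit of shrinking wells. So $K\setminus\{\bar q_1,\dots,\bar q_r\}$ is either empty or a Hausdorff limit of sets $\overline D$, where $D$ is a union of wells and $\bar q_j\notin\overline D$. By a diagonal argument it suffices to treat $\overline D\cup\{\bar q_1,\dots,\bar q_r\}$, with $D$ possibly empty.

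Take $D_0$, $\eta$, $\cF$ and the maximizer $\bP^*\in X_k$ as in Section \ref{s5}. If $D=\emptyset$, take $k=0$ and $\eta=1$. Choose disjoint closed arcs $I_j$ about the $\bar q_j$, disjoint from $\overline D$, with $H'>0$ at the left end and $H'<0$ at the right end. Take them so short that $\sum_j{\rm osc}_{I_j}H\le\eta/10$. Put $Y=\prod_j\ve^{-1}I_j$.

By Proposition \ref{pins}, subtracting a locally constant function from $\cM(\bP\cup\bQ)$ gives a function $f$ on $X_k\times Y$ with
\begin{equation}\label{fF}
|f(\bP,\bQ)-\cF(\bP)|\le\gamma_0\eta\ve/8 .
\end{equation}
We compute $\partial_{Q_j}f$. Lemma \ref{decay} applies to $u_{\bP\cup\bQ}$, with $S$ a union of balls of fixed radius about the spikes. Cut this function off near $\ve^{-1}I_j$ and integrate \eqref{bal0} in $s$. If $c_j$ is the multiplier of $Q_j$, viewed as a real number, the result is
\[
0=-\gamma_0\ve^2\big(H'(\ve Q_j)+o(1)\big)-(a_0+o(1))c_j .
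\]
By \eqref{grad}, $\partial_{Q_j}f=-\gamma_0\ve^2(H'(\ve Q_j)+o(1))$. So $-\nabla f$ points strictly into $Y$ along $X_k\times\partial Y$. If $k=0$, a minimum point of $f$ is therefore critical.

Let $k\ge1$ and $\beta=\cF^*-\gamma_0\eta\ve/4$. By \eqref{near} and \eqref{fF},
\[
f<\beta\ \mbox{ on }\partial X_k\times Y,\qquad f>\beta\ \mbox{ on }\{\bP^*\}\times Y .
\]
Suppose that $f$ has no critical point in $\{f\ge\beta\}$. Approximate $-\nabla f$ uniformly by a smooth field, and cut it off outside a small neighbourhood of $\{f\ge\beta\}$. The resulting forward flow preserves $X_k\times Y$ and fixes $\partial X_k\times Y$. After a finite time it maps $X_k\times Y$ into $\{f<\beta\}$.

Fix $\bQ_0\in Y$, and send $\bP$ to the first component of the image of $(\bP,\bQ_0)$ at that time. Extended by the identity outside $X_k$, this is a self-map of the closed manifold $(\partial\Oe)^k$, homotopic to the identity. Hence it is onto, and takes the value $\bP^*$. This contradicts $f>\beta$ on $\{\bP^*\}\times Y$.

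So $f$ has a critical point with $f\ge\beta$, and \eqref{near} applies to it by \eqref{fF}. The corresponding solution has one spike in each $I_j$. Its other spikes lie in $D$ and come within $2\ve L$ of every point of $D_0$. Letting $D_0$ exhaust $D$ and the $I_j$ shrink, sufficiently slowly, completes the proof.
\end{proof}

\section{Appendix: Proof of Proposition \ref{plin}}

We use the usual blow-up argument; compare \cite{lnw,awz}. Suppose that the estimate fails along a sequence $\ve\to0$. Normalize so that its left side equals $1$ and the norms of the data tend to $0$. Note that $\omega(x+y)\le e^{|y|/2}\omega(x)$.

Take any sequence of indices $i$. Translate $P_i$ to the origin, rotate, and divide by $\omega(P_i)$. By local H\"older and $H^1$ estimates, a subsequence of $(\phi,c_i)$ converges to a weak solution of
\[
\Delta\phi_\infty-\phi_\infty+pw^{p-1}\phi_\infty=\chi\,c_\infty\cdot\nabla w\ \mbox{ in }\R^N_+,\qquad\partial_N\phi_\infty=0\ \mbox{ on }\partial\R^N_+ .
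\]
Here $c_\infty$ is tangential, $|\phi_\infty|\le e^{|y|/2}$, and $\int\chi\phi_\infty\partial_jw=0$ for $j<N$. Extend $\phi_\infty$ evenly. Outside a large ball, compare it with $Ce^{-|y|/2}+\delta Y_{1/\sqrt2}$ and let $\delta\to0$. This shows that $\phi_\infty$ decays exponentially. Testing the equation with $c_\infty\cdot\nabla w$ gives $c_\infty=0$. Nondegeneracy, evenness and orthogonality then give $\phi_\infty=0$.

Hence $\max|c_i|/\omega(P_i)\to0$, and $\phi/\omega\to0$ uniformly within any fixed distance of $\bP$. Choose $x$ with $|\phi(x)|\ge\omega(x)/2$. Then $\dist(x,\bP)\to\infty$. Blowing up at $x$, and reflecting if necessary, gives a nonzero solution of $\Delta\phi=\phi$ in $\R^N$ bounded by $Ce^{|y|/2}$. Comparison with $\delta Y_1$ shows that this is impossible. The estimate follows, and with it uniqueness.

For existence, subtract a function with the prescribed moments $\beta_i$. The problem then has the form identity plus compact on $\{\phi\in H^1(\Oe):\int\phi Z_i=0\mbox{ for all }i\}$. Weak solutions with bounded data are continuous on $\overline\Omega_\ve$, so the estimate applies to them. The Fredholm alternative completes the proof. \qed

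\end{document}
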